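\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AutQ}{\mathrm{Aut}_{\mathbb{Q}}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alb}{\mathrm{Alb}}

\begin{document}

\title[The structure of numerically trivial automorphism groups]{The structure of numerically trivial automorphism groups of varieties of maximal Albanese dimension}
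\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14J30, 14J40}
\keywords{Numerically trivial automorphism, maximal Albanese dimension, varieties isogenous to a product}

\begin{abstract}
Let $X$ be a complex projective $n$-fold of general type and of maximal Albanese dimension, with rational singularities. We prove that the group $\AutQ(X)$ of automorphisms acting trivially on $H^*(X,\QQ)$ is always nilpotent, with class and rank bounded in terms of $n$.

For $\chi(\omega_X)>0$ we determine all its possible orders: $\prod p^{\alpha_p}$ occurs in dimension $n$ if and only if $\sum(\alpha_p(p-1)+1)\leq n$. We determine all the possible groups when moreover $n\leq4$, or the Albanese map is Galois, or the order is the largest possible.

If $X$ is smooth with finite Albanese map, or is isogenous to a product of curves, then $\AutQ(X)$ is an elementary abelian $2$-group. This answers a question of Zhao in every dimension.
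\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism of a complex projective variety $X$ is \emph{numerically trivial} if it induces the identity on $H^*(X,\QQ)$. These automorphisms form a group $\AutQ(X)$, which is finite when $X$ is of general type. We would like to know which finite groups arise in this way.

For curves of genus at least $2$ the group is trivial. In the next two dimensions it has been studied
\begin{itemize}
\item for surfaces of general type, in \cite{Cai04,CLZ13,CL18,CF26} among other papers;
\item for threefolds of general type, in \cite{Zhao,JLZ}.
\end{itemize}
The results are most precise for varieties of maximal Albanese dimension. For such surfaces, Cai, Liu and Zhang \cite{CLZ13} proved that $|\AutQ(X)|\leq2$. For threefolds the following is known.

\begin{theorem}[\cite{Zhao,JLZ}]\label{thm:known}
Let $X$ be a projective threefold of general type and of maximal Albanese dimension.
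\begin{enumerate}[(1)]
\item \textup{(Zhao)} If $X$ is minimal with Gorenstein quotient singularities, then $|\AutQ(X)|\leq6$. The bound is $5$ if $X$ is smooth and $K_X$ is ample.
\item \textup{(Jiang, Liu and Zhao)} If $X$ is smooth, then $|\AutQ(X)|\leq4$.
\end{enumerate}
\end{theorem}

The bound $4$ is attained, and \cite{JLZ} gives it in case (1) too. In that case $\chi(\omega_X)>0$ by the Miyaoka--Yau inequality. On the other hand, there are terminal threefolds of maximal Albanese dimension with $\chi(\omega_X)=0$ whose groups $\AutQ(X)$ are arbitrarily large \cite[Example 6.3]{Zhao}.

We describe the structure of $\AutQ(X)$ in arbitrary dimension. The first result needs no assumption on minimality or on $\chi(\omega_X)$.

\begin{theorem}[Theorem \ref{thm:nilpotent}]\label{thm:A}
Let $X$ be a projective $n$-fold with rational singularities, of general type and of maximal Albanese dimension. Then $\AutQ(X)$ is nilpotent. It has a central series with at most $n(n+3)/2$ factors, all of them cyclic.
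\end{theorem}

The group need not be abelian, see Example \ref{ex:heisenberg}. When $\chi(\omega_X)>0$, we replace the upper bounds of Theorem \ref{thm:known} by the exact list of orders. For a positive integer $N=\prod_{p\mid N}p^{\alpha_p}$, set
$$\nu(N):=\sum_{p\mid N}\big(\alpha_p(p-1)+1\big),\qquad \nu(1)=0.$$

\begin{theorem}[Theorem \ref{thm:order} and Example \ref{ex:abelian}]\label{thm:B}
Let $X$ be as in Theorem \ref{thm:A}, with $\chi(\omega_X)>0$. Then
$$\nu(|\AutQ(X)|)\leq n.$$
Conversely, every abelian group $G$ with $\nu(|G|)\leq n$ is isomorphic to $\AutQ(X)$ for such $n$-folds $X$ with quotient singularities, Galois Albanese map and arbitrarily large $\chi(\omega_X)$. Every $N$ with $\nu(N)\leq n$ is the order of $\AutQ(X)$ for some such $X$ which is minimal with Gorenstein quotient singularities.
\end{theorem}

For example, a prime $p$ can divide the order exactly when $p\leq n$, and the largest number on the list is $2^{n-1}$. The orders which first appear in dimension $n$ are as follows.
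$$\begin{array}{c|c|c|c|c|c}
n&2&3&4&5&6\\ \hline
\text{new orders}&2&3,\,4&8&5,\,6,\,9,\,16&12,\,32
\end{array}$$
Together with Theorem \ref{thm:B}, the next result classifies the groups themselves in three cases.

\begin{theorem}[Theorem \ref{thm:abelian}]\label{thm:C}
Let $X$ be as in Theorem \ref{thm:A}, with $\chi(\omega_X)>0$. Then $\AutQ(X)$ is abelian if one of the following holds:
\begin{enumerate}[(1)]
\item $\CC(X)$ is Galois over the function field of the Albanese image;
\item $|\AutQ(X)|=2^{n-1}$;
\item $n\leq4$.
\end{enumerate}
\end{theorem}

Zhao showed that $\AutQ(X)$ is an elementary abelian $2$-group for certain threefolds isogenous to an unmixed product of curves. He asked whether this holds for every threefold of maximal Albanese dimension isogenous to a product \cite[Question 6.6]{Zhao}. It does, in all dimensions.

\begin{theorem}[Theorem \ref{thm:smooth} and Example \ref{ex:abelian}]\label{thm:D}
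Let $X$ be a smooth projective $n$-fold of general type and of maximal Albanese dimension. Suppose that its Albanese map is finite, or that $X$ is isogenous to a product of curves, of mixed or unmixed type. Then $\AutQ(X)\cong(\ZZ_2)^k$ with $0\leq k\leq n-1$. Each of these groups occurs.
\end{theorem}

For arbitrary smooth threefolds we obtain the complete list.

\begin{corollary}[Example \ref{ex:threefolds}]\label{cor:threefolds}
The groups $\AutQ(X)$ of smooth projective threefolds of general type and of maximal Albanese dimension are exactly $\{1\}$, $\ZZ_2$, $\ZZ_3$, $\ZZ_4$ and $\ZZ_2\times\ZZ_2$.
\end{corollary}

It is asserted in \cite[Theorem 1.3]{JLZ} that the group is $\ZZ_2\times\ZZ_2$ whenever its order is $4$. Our example with $\ZZ_4$ shows that this assertion has to be amended. The bound $4$ is not affected.

We outline the proofs. The argument of \cite{Zhao} compares volumes, and that of \cite{JLZ} uses the eventual paracanonical maps of threefolds. We work instead with the monodromy group $\Gamma$ of the Albanese map and its action on a general fibre $\Omega$. The Chen--Jiang decomposition \cite{CJ18}, which was applied to numerically trivial automorphisms already in \cite{JLZ}, restricts the constituents of $\CC[\Omega]$ on which $\AutQ(X)$ can act nontrivially. Each of them is unramified along the translates of some abelian subvariety, and has nontrivial scalar monodromy there. The scalar monodromy and a Frattini argument give nilpotence. The lack of ramification produces invariant elements $(1-g_1)\cdots(1-g_k)[x]$ of $\ZZ[\Omega]$ with $k\leq n$, and their divisibility gives the condition on the order. This last step adapts the cyclotomic argument of Lettl and Sun \cite{LS08} for covers of abelian groups by cosets. Theorem \ref{thm:C} uses the decomposition groups of the branch divisors. Theorem \ref{thm:D} is a local computation at a zero of a general holomorphic $1$-form.

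The examples are in Section \ref{sec:examples}. We do not know whether Theorem \ref{thm:C} holds without conditions (1)--(3), nor whether all the orders in Theorem \ref{thm:B} occur on smooth varieties.

\section{Notations and preliminaries}

All varieties are defined over $\CC$. A singular variety is said to be of general type, or of maximal Albanese dimension, if a resolution of it is. Representations are complex, and a \emph{constituent} is an irreducible subrepresentation. For a finite set $\Omega$, we identify $\CC[\Omega]$ with the space of functions on $\Omega$, and write $[x]$ for the basis vector of $x\in\Omega$.

\subsection{Reduction to smooth varieties}\label{sec:reduction}
Let $X$ be as in Theorem \ref{thm:A}. Rational singularities are Du Bois \cite{Kov99}, so $H^i(X,\CC)\to H^i(X,\cO_X)$ is surjective. Hence $\AutQ(X)$ acts trivially on $H^i(X,\cO_X)$. These spaces and $\chi(\omega_X)$ do not change on passing to an equivariant resolution. It is therefore enough to consider the following.

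\begin{description}
\item[Situation (*)] $X$ is a smooth projective $n$-fold of maximal Albanese dimension, and $G$ is a finite group of automorphisms acting trivially on $H^*(X,\cO_X)$.
\end{description}

In this situation $G$ acts on $\Alb(X)$ by translations. Let $A$ be the quotient abelian variety, and let $Y$ be a resolution of $X/G$. Then $Y\to A$ is generically finite onto its image, and
\begin{equation}\label{eq:same}
p_g(X)=p_g(Y),\qquad \chi(\omega_X)=\chi(\omega_Y).
\end{equation}
If $\chi(\omega_X)>0$, then every element of $G$ has a fixed point by the holomorphic Lefschetz formula, so $A=\Alb(X)$.

\subsection{The Chen--Jiang decomposition}
A coherent sheaf $\cF$ on an abelian variety $A$ is \emph{M-regular} if $\{P\in\Pic^0(A)\mid H^i(\cF\otimes P)\neq0\}$ has codimension $>i$ for all $i>0$. If $\cF\neq0$ is M-regular, then $h^0(\cF\otimes P)\geq\chi(\cF)>0$ for every $P\in\Pic^0(A)$ \cite{PP03}.

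\begin{theorem}[{\cite{CJ18}, \cite[Proposition 3.6]{LPS20}}]\label{thm:CJ}
Let $w\colon W\to A$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image. Every direct summand of $w_*\omega_W$ is a finite direct sum of sheaves $q^*\cF\otimes P$, where $q\colon A\to A/B$ is the quotient by an abelian subvariety, $\cF$ is M-regular on $A/B$, and $P\in\Pic^0(A)$ is torsion.
\end{theorem}

We also use that $R^iw_*\omega_W=0$ for $i>0$ (Grauert--Riemenschneider), and that $H^i(W,\omega_W\otimes w^*P)=0$ for $i>0$ and general $P\in\Pic^0(A)$ \cite{GL87}.

\subsection{Two lemmas on finite groups}
For solvable groups, the first lemma is the classical covering property of P.~Hall's system normalizers.

\begin{lemma}\label{lem:frattini}
Every finite group $\Gamma$ has a nilpotent subgroup $T$ with the following property: if $M\subseteq N$ are normal subgroups of $\Gamma$ and $[\Gamma,N]\subseteq M$, then $N=(T\cap N)M$.
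\end{lemma}

\begin{proof}
Let $T$ be minimal among all subgroups with this property, and let $P$ be a Sylow subgroup of $T$. Take $M\subseteq N$ as above and $g\in T\cap N$. Both $P$ and $gPg^{-1}$ are Sylow subgroups of $(T\cap M)P$. Hence $m^{-1}g$ normalizes $P$ for some $m\in T\cap M$. So the normalizer of $P$ in $T$ has the property too, and equals $T$. Thus all Sylow subgroups of $T$ are normal.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $\pi\colon\Omega\to\Omega'$ be an equivariant map of transitive sets for a finite group $\Gamma$, with fibres of cardinality $d$. Put $V=\Ker(\pi_*\colon\CC[\Omega]\to\CC[\Omega'])$. Let $N_1,\dots,N_k$ be normal subgroups of $\Gamma$ such that
\begin{enumerate}[(a)]
\item on each constituent of $V$, some $N_i$ acts trivially;
\item on some constituent $\varepsilon$ of $\CC[\Omega]$, no $N_i$ acts trivially.
\end{enumerate}
Then the following hold.
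\begin{enumerate}[(1)]
\item For $g_i\in N_i$ and $x\in\Omega$, the function $(1-g_1)\cdots(1-g_k)[x]$ is constant on the fibres of $\pi$. It is nonzero for some choice of the $g_i$ and $x$.
\item $\nu(d)\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\CC[\Omega]$ is the direct sum of $V$ and of the functions constant on fibres. By (a), $(1-g_1)\cdots(1-g_k)$ annihilates $V$, which gives the first assertion. Since $N_i$ is normal, it fixes no nonzero vector of $\varepsilon$. So we can choose $g_k,\dots,g_1$ in turn so that the product is nonzero on $\varepsilon$.

(2) If $k=0$, then $V=0$ and $d=1$. Assume $k>0$.

\noindent\textbf{Step 1.} \emph{There are primes $p_i$ and $p_i$-elements $g_i\in N_i$ which generate a nilpotent group $T$, and a linear character $\theta$ of $T$ occurring in $\varepsilon$, such that $\theta(g_i)$ has order $p_i$.}

Choose a minimal normal subgroup $M_i$ of $\varepsilon(\Gamma)$ inside $\varepsilon(N_i)$. Any two $M_i$ are equal or commute elementwise. Each is generated by its elements of prime order and fixes no nonzero vector. Go through the distinct $M_i$ one at a time, starting with the whole space of $\varepsilon$. At each stage, choose an element of prime order acting nontrivially on the current subspace, and pass to one of its eigenspaces with eigenvalue $\neq1$. This eigenspace is stable under the remaining groups. We obtain commuting elements $h_i\in M_i$ of prime orders $p_i$, with $h_i=h_j$ if $M_i=M_j$, and a common eigenvector fixed by none of them.

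Let $\Gamma'$ be the preimage of $\langle h_1,\dots,h_k\rangle$ in $\Gamma$. Then $[\Gamma',N_i\cap\Gamma']\subseteq N_i\cap\Ker(\varepsilon)$. By Lemma \ref{lem:frattini} for $\Gamma'$, the $h_i$ have lifts $g_i\in N_i$ in one nilpotent subgroup. It remains to replace each $g_i$ by its $p_i$-part.

\noindent\textbf{Step 2.} Write $T=\prod_pT_p$, where $p$ runs over the distinct $p_i$ and the Sylow subgroup $T_p$ is generated by the $g_i$ with $p_i=p$. Let $k_p$ be the number of these indices, let $u_p$ be the product of the corresponding $1-g_i$, and put $u=\prod_pu_p$.

Since $\varepsilon$ does not occur in $V$, it occurs in $\CC[\Omega']$. Hence $\theta$ is trivial on the stabilizer in $T$ of some $y\in\Omega'$. This stabilizer is the product of its intersections with the $T_p$, so
$$\ZZ[Ty]=\bigotimes_p\ZZ[T_py],\qquad u[y]=\bigotimes_pu_p[y].$$
Take $x\in\pi^{-1}(y)$. By (1), which holds for any ordering of the $N_i$, all coefficients of $u[y]=\pi_*(u[x])$ are divisible by $d$. Therefore $d$ divides $\prod_pc_p$, where $c_p$ is the greatest common divisor of the coefficients of $u_p[y]$.

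Let $\zeta$ be a primitive $p$-th root of unity. The map $\ZZ[T_py]\to\ZZ[\zeta]$, $[ty]\mapsto\theta(t)$, sends $u_p[y]$ to a unit times $(1-\zeta)^{k_p}$. In particular $c_p\neq0$. It sends $u_p[y]/c_p$ into the ideal $(1-\zeta)$, because this element has integer coefficients with sum zero. Taking norms to $\ZZ$, we find that $c_p^{p-1}$ divides $p^{k_p-1}$. So $c_p=p^{\beta}$ with $\beta(p-1)+1\leq k_p$. Summing over $p$ gives $\nu(d)\leq k$.
\end{proof}

\section{The monodromy of the Albanese map}\label{sec:monodromy}

Let $f\colon X\dashrightarrow Y$ be a dominant rational map of smooth projective $n$-folds, and let $Y\to A$ be a morphism to an abelian variety which is generically finite onto its image. In Situation (*), we always take $Y$ and $A$ as in Section \ref{sec:reduction}. We fix the following notation.
\begin{itemize}
\item $a\colon X\to A$ is the composite morphism, and $Z$ is the normalization of $a(X)$.
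\item $S\subseteq A$ is the identity component of the stabilizer of $a(X)$. It acts on $Z$. We put $s=\dim S\leq n$.
\item $L$ is a Galois closure of $\CC(X)/\CC(Z)$, with group $\Gamma$. The subgroups fixing $\CC(X)$ and $\CC(Y)$ are $H\subseteq H'$.
\item $\Omega=\Gamma/H$, $\Omega'=\Gamma/H'$ and $V=\Ker(\CC[\Omega]\to\CC[\Omega'])$.
\item $\bar W$ is the normalization of $Z$ in $L$, $W\to\bar W$ is an equivariant resolution which is an isomorphism over the smooth locus, and $w\colon W\to A$ is the induced map.
\end{itemize}
In Situation (*), the group $G\cong H'/H$ acts freely on $\Omega$, commutes with $\Gamma$, and has quotient $\Omega'$.

Write $w_*\omega_W=\bigoplus_\rho\rho\otimes\cF_\rho$, where $\rho$ runs over the irreducible representations of $\Gamma$. Each $\cF_\rho$ is a nonzero torsion-free sheaf on $a(X)$. Invariant holomorphic $n$-forms descend to smooth models of quotients, so
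\begin{equation}\label{eq:isotypic}
a_*\omega_X=\bigoplus_\rho\rho^H\otimes\cF_\rho,
\end{equation}
and likewise for $Y$. If $m_\rho=\dim\rho^H-\dim\rho^{H'}$ is the multiplicity of $\rho$ in $V$, then
\begin{equation}\label{eq:difference}
\chi(\omega_X)-\chi(\omega_Y)=\sum_\rho m_\rho\chi(\cF_\rho),\qquad p_g(X)-p_g(Y)=\sum_\rho m_\rho h^0(\cF_\rho).
\end{equation}

For a prime divisor $D\subset Z$, let $N_D$ be the normal subgroup of $\Gamma$ generated by the inertia groups over $D$. For an abelian subvariety $B\subseteq S$, let $W\to W_B$ be the Stein factorization of $W\to A/B$. We define two more normal subgroups:
\begin{description}
\item[$R_B$] the subgroup generated by the $N_D$ for which $D$ is not $B$-invariant;
\item[$\Gamma_B$] the kernel of the action of $\Gamma$ on $W_B$.
\end{description}
The group $\Gamma_B$ is the stabilizer of a general fibre of $W\to W_B$. Equivalently, it is the monodromy group of $\bar W\to Z$ over a general $B$-orbit. We have $\Gamma_0=\{1\}$, and $\Gamma_B\subseteq\Gamma_{B'}$ if $B\subseteq B'$.

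\begin{lemma}\label{lem:central}
We have $[\Gamma,\Gamma_B]\subseteq R_B\subseteq\Gamma_B$. If $B\subseteq B'\subseteq S$, then $\Gamma_{B'}/\Gamma_BR_{B'}$ is generated by $2(\dim B'-\dim B)$ elements.
\end{lemma}

\begin{proof}
If $D$ is not $B$-invariant, then $B\cdot D=Z$, so each prime divisor of $W$ dominating $D$ maps onto $W_B$. Its inertia group fixes it pointwise, and hence acts trivially on $W_B$. Thus $R_B\subseteq\Gamma_B$.

By purity of the branch locus, $\bar W/R_B\to Z$ is \'etale over a $B$-invariant smooth open set $U$. The group $\Gamma_B/R_B$ is the image of $\pi_1(B)\to\pi_1(U)\to\Gamma/R_B$. The action $B\times U\to U$ shows that the image of $\pi_1(B)$ is central in $\pi_1(U)$. The same description for $B'$ exhibits $\Gamma_{B'}/\Gamma_BR_{B'}$ as a quotient of $\pi_1(B')/\pi_1(B)=\pi_1(B'/B)$.
\end{proof}

\begin{definition}\label{def:twisted}
An irreducible representation $\rho$ of $\Gamma$ is \emph{ramified along} $D$ if $N_D$ acts nontrivially on it. Let $B_\rho$ be the largest abelian subvariety of $S$ which preserves all such $D$. Thus $R_B$ acts trivially on $\rho$ if and only if $B\subseteq B_\rho$. We call $\rho$ \emph{degenerate} if $B_\rho\neq0$, and \emph{twisted} if $\Gamma_{B_\rho}$ acts nontrivially on it.

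A \emph{frame} for $\rho$ is a sequence $D_1,\dots,D_k$ of prime divisors along which $\rho$ is ramified, and whose common stabilizer in $S$ has identity component $B_\rho$.
\end{definition}

A twisted representation is degenerate. By Lemma \ref{lem:central}, $\Gamma_{B_\rho}$ always acts on $\rho$ by scalars. Choosing each divisor so as to lower the dimension of the stabilizer, we see that $\rho$ has a frame with $k\leq s-\dim B_\rho$.

\begin{proposition}\label{prop:dictionary}
Let $\rho$ be an irreducible representation of $\Gamma$.
\begin{enumerate}[(1)]
\item $\chi(\cF_\rho)\geq0$, with equality if and only if $\rho$ is degenerate.
\item If $H^0(A,\cF_\rho)=0$, then $\rho$ is twisted.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q^*\cF\otimes P$ be a nonzero summand of $\cF_\rho$ as in Theorem \ref{thm:CJ}, with $q\colon A\to A/B$. Its support is $a(X)$, so $B\subseteq S$. We claim that $B\subseteq B_\rho$, and that $P|_B$ is trivial if $\Gamma_B$ acts trivially on $\rho$.

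Let $B_z\subseteq a(X)$ be a general $B$-orbit, let $W_z=w^{-1}(B_z)$, and put $b=\dim B$. Then $W_z$ is smooth, and its components are fibres of $W\to W_B$. Generic base change and adjunction give a $\Gamma$-equivariant isomorphism $(w_*\omega_W)|_{B_z}\cong w_*\omega_{W_z}$. The restriction of $\cF_\rho\otimes P^{-1}$ to $B_z$ has a trivial summand, so it has nonzero $H^b$. Hence $\rho$ occurs in
$$H^b(W_z,\omega_{W_z}\otimes w^*P^{-1})\cong H^0(W_z,w^*P)^\vee .$$
On a component $F$ of $W_z$, a section of the torsion bundle $w^*P$ is determined by its value at any one point. An inertia element over a divisor which is not $B$-invariant preserves $F$ and has a fixed point on it, by the proof of Lemma \ref{lem:central}. It acts trivially on the fibre of $w^*P$ at that point, and hence on $H^0(F,w^*P)$. Thus $R_B$ acts trivially on $\rho$, that is, $B\subseteq B_\rho$. If $\Gamma_B$ acts trivially on $\rho$, then $w^*P$ has a nonzero $\Gamma_B$-invariant section on some $F$. As $F/\Gamma_B\to B_z$ is birational, $P|_{B_z}$ has a nonzero section and is trivial. This proves the claim.

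Suppose that $\rho$ is not twisted. Then $\Gamma_B\subseteq\Gamma_{B_\rho}$ acts trivially, so $P=q^*P'$ with $P'\in\Pic^0(A/B)$. Since $H^0(\cF\otimes P')\neq0$, we obtain (2).

The number $\chi(q^*\cF\otimes P)$ is positive if $B=0$, and is zero otherwise. So $\chi(\cF_\rho)\geq0$, and by the claim the inequality is strict if $B_\rho=0$. Finally, suppose $B_\rho\neq0$. Replace $L$ by the fixed field of $\Ker(\rho)$, which does not change $\cF_\rho$. The general fibres of $W\to W_{B_\rho}$ are now \'etale covers of $B_\rho$, of bounded degree. For general $P\in\Pic^0(A)$, the bundle $\omega_W\otimes w^*P$ has no nonzero section on these fibres, and hence none on $W$. By generic vanishing, $\chi(\cF_\rho)=h^0(\cF_\rho\otimes P)=0$.
\end{proof}

\begin{corollary}\label{cor:twisted}
In Situation (*), every constituent of $V$ is twisted. Equivalently, if $\rho$ is not twisted, then $G$ acts trivially on $\rho^H$ and on the $\rho$-isotypic component of $\CC[\Omega]$.
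\end{corollary}

\begin{proof}
Combine \eqref{eq:same}, \eqref{eq:difference} and Proposition \ref{prop:dictionary}(2).
\end{proof}

\section{Nilpotence of $\AutQ(X)$}

\begin{theorem}\label{thm:nilpotent}
In Situation (*), the group $G$ is nilpotent. It has a central series with at most $s(s+3)/2$ factors, all of them cyclic.
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{$G$ is nilpotent.}

Let $T\subseteq\Gamma$ be as in Lemma \ref{lem:frattini}, and let $\rho$ be a constituent of $V$. Put $B=B_\rho$. By Lemma \ref{lem:central} we have $\Gamma_B=(T\cap\Gamma_B)R_B$. Since $\rho$ is twisted, some element of $T$ acts on it by a scalar different from $1$. Therefore $V^T=0$.

It follows that the characteristic function of a $T$-orbit $O\subseteq\Omega$ is $G$-invariant. So $G$ acts freely on $O$ and commutes with $T$. The automorphism group of a transitive $T$-set $T/T'$ is $N_T(T')/T'$. Hence $G$ is a subquotient of $T$, and is nilpotent.

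\noindent\textbf{Step 2.} For $B\subseteq S$, let $\Omega_B$ be the set of $\Gamma_B$-orbits in $\Omega$, and let $G_B$ be the kernel of the action of $G$ on $\Omega_B$. Then $G_0=\{1\}$. The group $G/G_B$ acts freely on $\Omega_B$, since it commutes with the transitive group $\Gamma$. We show by induction on $m=s-\dim B$ that $G/G_B$ has a central series with at most $m(m+3)/2$ cyclic factors.

Every constituent $\rho$ of $\CC[\Omega_B]$ has $B_\rho\supseteq B$. Choose one, $\varepsilon$, for which $B'=B_\varepsilon$ has minimal dimension, and put $b=\dim B'-\dim B$. Take a frame $D_1,\dots,D_k$ for $\varepsilon$ with $k\leq m-b$, and put $N_i=N_{D_i}$. If no $N_i$ acts trivially on a constituent $\rho$ of $\CC[\Omega_B]$, then $B_\rho\subseteq B'$, and so $B_\rho=B'$ by minimality.

Suppose $b=0$. Then such a $\rho$ is not twisted. By Corollary \ref{cor:twisted}, Lemma \ref{lem:cube} applies to $\Omega_B\to\Omega_B/G$. Hence $|G/G_B|$ is a product of at most $m$ primes, and we are done by Step 1.

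Suppose $b>0$. Let $\Omega''$ be the set of $\Gamma_BR_{B'}$-orbits in $\Omega$, and let $G''$ be the kernel of the action of $G$ on it. Then $G_B\subseteq G''\subseteq G_{B'}$. A constituent $\rho$ of $\Ker(\CC[\Omega_B]\to\CC[\Omega''])$ is nontrivial on $R_{B'}$, so $B_\rho\neq B'$ and some $N_i$ acts trivially on it. Thus Lemma \ref{lem:cube} applies to $\Omega_B\to\Omega''$. As $G''/G_B$ acts freely on each fibre of this map, its order is a product of at most $m-b$ primes. By Step 1, it is filtered by at most $m-b$ cyclic central factors of $G$.

An element of $G_{B'}$ agrees at one point of $\Omega''$ with some element of $\Gamma_{B'}$. By Lemma \ref{lem:central}, both commute with $\Gamma$ on $\Omega''$, so they agree everywhere. Hence $G_{B'}/G''$ is central in $G/G''$ and is a subquotient of the abelian group $\Gamma_{B'}/\Gamma_BR_{B'}$. It is therefore generated by $2b$ elements. By induction for $B'$, the total number of factors is at most
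$$(m-b)+2b+\frac{(m-b)(m-b+3)}2=\frac{m(m+3)}2-(b-1)\Big(m-\frac b2\Big)\leq\frac{m(m+3)}2 .\qedhere$$
\end{proof}

\section{The order of $\AutQ(X)$}

The restriction on the order holds for maps which need not be Galois. The cases where it forces $f$ to be birational should be compared with \cite[Theorem 2.4]{CLZ13}.

\begin{theorem}\label{thm:order}
Let $f\colon X\dashrightarrow Y$ and $s$ be as in Section \ref{sec:monodromy}. If $\chi(\omega_X)=\chi(\omega_Y)>0$, then $\nu(\deg f)\leq s$. In particular, in Situation (*) with $\chi(\omega_X)>0$, we have
$$\nu(|G|)\leq s\leq n,$$
where $s$ is the dimension of the stabilizer of the Albanese image of $X$.
\end{theorem}

\begin{proof}
By \eqref{eq:isotypic} and Proposition \ref{prop:dictionary}(1), $\CC[\Omega]$ has a nondegenerate constituent $\varepsilon$. By \eqref{eq:difference}, every constituent $\rho$ of $V$ is degenerate. Let $D_1,\dots,D_k$ be any frame for $\varepsilon$. Since $B_\rho\neq0$, some $D_i$ is not $B_\rho$-invariant, and then $N_{D_i}$ acts trivially on $\rho$. So the groups $N_i=N_{D_i}$ satisfy the hypotheses of Lemma \ref{lem:cube} for $\Omega\to\Omega'$, and $\nu(\deg f)\leq k$. We can choose the frame with $k\leq s$.
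\end{proof}

\section{Commutativity of $\AutQ(X)$}

\subsection{The case $\chi(\omega_X)>0$}

\begin{theorem}\label{thm:abelian}
In Situation (*), assume $\chi(\omega_X)>0$. Then $G$ is abelian if $\CC(X)/\CC(Z)$ is Galois, or $|G|=2^{n-1}$, or $n\leq4$.
\end{theorem}

We need two lemmas. For a prime divisor $D\subset Z$, let $S_D$ be the identity component of its stabilizer in $S$. A \emph{decomposition group} of $D$ is the stabilizer in $\Gamma$ of a prime divisor of $\bar W$ over $D$. It centralizes the inertia group of that divisor, because the latter acts on the normal direction through a faithful character with values in $\CC^*$.

\begin{lemma}\label{lem:fixedvector}
If a decomposition group $\Delta$ of $D$ fixes a nonzero vector in a twisted representation $\rho$, then $N_D\Gamma_{S_D}$ acts trivially on $\rho$.
\end{lemma}

\begin{proof}
Replacing $L$ by the fixed field of $\Ker(\rho)$ replaces all these groups by their images. So we may assume that $\rho$ is faithful. Put $B=B_\rho$, and let $U$ be the complement of the branch divisors in $Z_{\mathrm{reg}}$. Then $U$ is $B$-invariant and $\bar W\to Z$ is \'etale over $U$.

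Let $\tilde B\to B$ be the isogeny defined by the kernel of $\pi_1(B)\to\Gamma$. The action of $B$ on $U$ lifts to an action of $\tilde B$ on the preimage of $U$, in which $\Ker(\tilde B\to B)$ acts as $\Gamma_B$. This action extends to $\bar W$, since $\tilde B\times\bar W$ is normal and $\bar W\to Z$ is finite. If $D$ were $B$-invariant, the connected group $\tilde B$ would preserve each divisor over $D$, giving $\Gamma_B\subseteq\Delta$. This is impossible, because $\Gamma_B$ contains a nontrivial scalar. Hence $D$ is not $B$-invariant. So $N_D$ is trivial, $D$ meets $U$, and $B\cdot D=Z$.

The monodromy group over $D_{\mathrm{reg}}\cap U$ is conjugate to $\Delta$. For $z\in D_{\mathrm{reg}}\cap U$, the set $(S_D\cdot z)\cap U$ lies in $D_{\mathrm{reg}}\cap U$, so its monodromy group fixes a nonzero vector. Translations by $B$ are isotopic to the identity of $U$, so the same holds for all the translates of this set by $B$. These include the intersection of $U$ with a general $S_D$-orbit. Thus the normal subgroup $\Gamma_{S_D}$ fixes a nonzero vector, and acts trivially.
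\end{proof}

\begin{lemma}\label{lem:orbits}
In Situation (*), let $\varepsilon$ be a nondegenerate constituent of $\CC[\Omega]$.
\begin{enumerate}[(1)]
\item If $D_1,\dots,D_k$ is a frame for $\varepsilon$, then $G$ preserves each orbit of $N=N_{D_1}\cdots N_{D_k}$ in $\Omega$.
\item If $\varepsilon$ is ramified along $D$, then $G$ preserves each orbit in $\Omega$ of each decomposition group $\Delta$ of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As in the proof of Theorem \ref{thm:order}, Lemma \ref{lem:cube} applies. It gives a nonzero $G$-invariant function supported on one $N$-orbit, so $G$ preserves this orbit. The others are its translates by $\Gamma$, which commutes with $G$.

(2) There is a frame for $\varepsilon$ with $D_1=D$ in which $D_2,\dots,D_k$ are not $S_D$-invariant. For this frame, $N$ is contained in $K=N_D\Gamma_{S_D}$ by Lemma \ref{lem:central}. By (1), $G$ acts trivially on $\CC[\Omega]^K$. Decompose the characteristic function of a $\Delta$-orbit into its $\Gamma$-isotypic components, each of which is $\Delta$-invariant. The components of untwisted type are $G$-invariant by Corollary \ref{cor:twisted}. The others lie in $\CC[\Omega]^K$ by Lemma \ref{lem:fixedvector}. So the function is $G$-invariant.
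\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
If $n\leq4$, then Theorem \ref{thm:order} gives $|G|\leq4$, or $|G|=8$ and $n=4$. So it suffices to treat the first two cases. Take a nondegenerate constituent $\varepsilon$ of $\CC[\Omega]$ and a frame $D_1,\dots,D_k$ for it with $k\leq n$. Put $N_i=N_{D_i}$ and $N=N_1\cdots N_k$. Recall that a \emph{block} is a nonempty subset of $\Omega$ whose $\Gamma$-translates form a partition.

\noindent\textbf{Step 1.} \emph{Suppose there is a block $\Sigma$, stable under $G$ and $N$, whose stabilizer $\Gamma_\Sigma$ induces a simply transitive group $\Lambda$ on $\Sigma$. Then $G$ is abelian.}

Fix $x\in\Sigma$, and for $\sigma\in G$ define $\lambda_\sigma\in\Lambda$ by $\lambda_\sigma x=\sigma x$. This is an injective anti-homomorphism. By Lemma \ref{lem:orbits}(1), $\lambda_\sigma$ lies in the image of $N$. By Lemma \ref{lem:orbits}(2), it is induced by an element of any given decomposition group of any $D_i$. So it commutes with the images of all inertia groups over the $D_i$, and these generate the image of $N$. Hence the $\lambda_\sigma$ commute with each other.

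If $\CC(X)/\CC(Z)$ is Galois, we can take $\Sigma=\Omega$. Assume from now on that $|G|=2^{n-1}$ with $n\geq2$. Then $k=n$ by Lemma \ref{lem:cube}(2).

\noindent\textbf{Step 2.} \emph{The groups $N_i$ have a common orbit $\{y,y'\}$ of length two in $\Omega'$.}

Choose $g_i\in N_i$ and $x$ with $(1-g_1)\cdots(1-g_n)[x]\neq0$. This function is $G$-invariant and has sum zero. Its expansion has $|G|$ terms with each sign. So there is no cancellation: the positive terms fill the $G$-orbit $y$ of $x$, and the negative terms fill another $G$-orbit $y'$. In particular $g_iy=y'$ for all $i$, and in $\CC[\Omega']$ we have
$$(1-g_2)\cdots(1-g_n)[y]=2^{n-2}([y]-[y']).$$
If $g\in N_1$ and $gy\neq y$, it follows that $(1-g)(1-g_2)\cdots(1-g_n)[x]\neq0$. The same argument then gives $gy=g_2y=y'$. So the normal subgroup $N_1$ has orbits of length two in $\Omega'$. Reordering the $N_i$, we get the same for each of them. Since $g_iy=y'$, we have $N_iy=\{y,y'\}$ for all $i$.

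\noindent\textbf{Step 3.} \emph{The block $\Sigma=y\cup y'$ satisfies the condition of Step 1.}

Let $\gamma\in\Gamma$ fix $x$. It commutes with $G$, so it fixes $y$ pointwise. Suppose that it acts nontrivially on $y'$. The stabilizer $\Gamma_y$ of $y$ has index two in $\Gamma_\Sigma$. Choose an irreducible $\Gamma_y$-submodule $E\subseteq\CC[y']$ on which $\gamma$ acts nontrivially. Its elements have sum zero, so $E\subseteq V$. The $\Gamma_y$-module $g_1E\subseteq\CC[y]$ is not isomorphic to $E$, as $\gamma$ acts trivially on it. Hence $E\oplus g_1E\subseteq V$ is irreducible under $\Gamma_\Sigma$. Each $N_i$ acts nontrivially on it, and so fixes no nonzero vector. Then some product $(1-g_1')\cdots(1-g_n')$ with $g_i'\in N_i$ is nonzero on $V$. But some $N_i$ acts trivially on each constituent of $V$, a contradiction.
\end{proof}

\subsection{Finite Albanese maps and varieties isogenous to a product}
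Following Catanese \cite{Cat00}, $X$ is \emph{isogenous to a product} if it is the quotient of a product of curves of genus at least $2$ by a finite group acting freely. The group may permute the factors.

\begin{theorem}\label{thm:smooth}
In Situation (*), suppose that $X$ is of general type with finite Albanese map, or is isogenous to a product. Then $G\cong(\ZZ_2)^k$ with $k\leq n-1$.
\end{theorem}

Both cases rest on the following lemma.

\begin{lemma}\label{lem:zero}
In Situation (*), suppose that for general $\alpha\in H^0(A,\Omega_A^1)$ the form $a^*\alpha$ vanishes at some point $x$ which is isolated in its fibre of $a$. Then $\chi(\omega_X)>0$, and $\sigma^2=1$ for all $\sigma\in G$.
\end{lemma}

\begin{proof}
We may assume that $\alpha|_{B_\rho}\neq0$ for each of the finitely many degenerate $\rho$. Choose $v_\rho\in\mathrm{Lie}(B_\rho)$ with $\alpha(v_\rho)=1$. It is a vector field on $Z$, and lifts to a $G$-invariant rational vector field $\tilde v_\rho$ on $X$.

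Let $R\subset X$ be a prime divisor through $x$. It maps onto a prime divisor $D\subset Z$. Near a general point of $R$, the map has the form $(t,t_2,\dots,t_n)\mapsto(t^e,t_2,\dots,t_n)$. This gives the following alternative.
\begin{itemize}
\item If $v_\rho$ is tangent to $D$, then $\tilde v_\rho$ has no pole along $R$ and is tangent to $R$.
\item Otherwise, $\tilde v_\rho$ has a pole of order exactly $e-1$ along $R$.
\end{itemize}

\noindent\textbf{Step 1.} \emph{Let $\rho$ be degenerate, and let $\eta$ be a section of $\rho^H\otimes\cF_\rho\subseteq a_*\omega_X$ near $a(x)$. Write $\eta=h\eta_0$, where $\eta_0$ generates $\omega_X$ at $x$. Then $\xi=h\tilde v_\rho$ is regular at $x$, and $h(x)=0$. If $dh(x)\neq0$, then $\xi(x)\neq0$.}

We check that the contraction of $\eta$ with $\tilde v_\rho$ has no pole along any $R$ as above. This is clear if $v_\rho$ is tangent to $D$. Otherwise $D$ is not $B_\rho$-invariant, so $N_D$ fixes the pullback of $\eta$ to $W$. Then, near a general point of $R$, $\eta$ is the pullback of a local holomorphic form on $Z$, and so is its contraction. Thus $\xi$ is regular at $x$. The other assertions follow from $h=(a^*\alpha)(\xi)$ and $(a^*\alpha)(x)=0$.

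\noindent\textbf{Step 2.} Let $\mathcal N$ be the sum of the terms of \eqref{eq:isotypic} with $\rho$ nondegenerate. By Corollary \ref{cor:twisted}, $G$ acts trivially on $\mathcal N$. Near the orbit $Gx$, the variety $X$ is isomorphic to the Stein factorization of $a$, which is finite over $A$. Hence the map
$$(a_*\omega_X)_{a(x)}\longrightarrow\bigoplus_{x'\in Gx}\omega_{X,x'}/\mathfrak m_{x'}^2\omega_{X,x'}$$
is surjective. Step 1 applies at each $x'\in Gx$, so the sections of $\mathcal N$ already take arbitrary values at these points. It follows that $\mathcal N\neq0$, whence $\chi(\omega_X)>0$. It also follows that $G$ fixes $x$, and that we can take $\eta_0$ to be $G$-invariant.

Call a function $h$ as in Step 1 \emph{special} if $dh(x)\neq0$. By the same surjectivity, $T_x^*X$ is spanned by $G$-invariant covectors and the differentials of special functions.

\noindent\textbf{Step 3.} Let $h$ be special, with associated fields $\tilde v=\tilde v_\rho$ and $\xi=h\tilde v$. Since $(a^*\alpha)(\tilde v)=1$, the field $\tilde v$ is not regular at $x$. So its polar divisor near $x$ is the smooth divisor $R_h=\{h=0\}$, and $e>1$ along $R_h$. If $h'$ is special and $R_{h'}\neq R_h$, then $\tilde v$ has no pole along $R_{h'}$, although $e>1$ there. By the alternative above, $\tilde v$ is tangent to $R_{h'}$. Therefore
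\begin{equation}\label{eq:orthogonal}
\langle\xi(x),dh'(x)\rangle=0\qquad\text{if }R_{h'}\neq R_h.
\end{equation}

An element $\sigma\in G$ preserves $\tilde v$, and hence $R_h$. So $\sigma^*h=uh$ for a unit $u$. Put $\lambda=u(x)$. Then $\sigma^*dh(x)=\lambda\,dh(x)$, and the invariance of $\tilde v$ gives
$$\langle\xi(x),\sigma^*\beta\rangle=\lambda^{-1}\langle\xi(x),\beta\rangle\qquad\text{for all }\beta\in T_x^*X.$$
Suppose $\lambda\neq1$. Then $\xi(x)$ annihilates the invariant covectors. As $\xi(x)\neq0$, Step 2 and \eqref{eq:orthogonal} force $\langle\xi(x),dh(x)\rangle\neq0$. Taking $\beta=dh(x)$, we get $\lambda^2=1$. Thus $\sigma^2$ acts trivially on $T_x^*X$. Having finite order, it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
It suffices to verify the hypothesis of Lemma \ref{lem:zero}, since Theorem \ref{thm:order} then bounds $k$. On a smooth projective variety of general type, every holomorphic $1$-form has a zero \cite{PS14}. This settles the case of a finite Albanese map.

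Let $X=(C_1\times\dots\times C_n)/Q$. The group $Q$ permutes the factors \cite{Cat00}. For each orbit $I\subseteq\{1,\dots,n\}$, choose $i\in I$ and let $C_I$ be the quotient of $C_i$ by the stabilizer of the index $i$. For $j\in I$, the elements of $Q$ carrying $j$ to $i$ all induce the same map $q_j\colon C_j\to C_I$. The $Q$-invariant $1$-forms are the sums $\sum_I\sum_{j\in I}q_j^*\alpha_I$ with $\alpha_I\in H^0(C_I,\omega_{C_I})$. So, up to isogeny, the Albanese map is the composite
$$X\longrightarrow\prod_I\mathrm{Sym}^{|I|}C_I\longrightarrow\prod_I\mathrm{Jac}(C_I),$$
in which the first map is finite. Maximal Albanese dimension means that $|I|\leq g(C_I)$ for all $I$.

If $g(C_I)=1$, then $I=\{j\}$, and we take a ramification point $c_j$ of $q_j$. If $g(C_I)\geq2$, then a general $\alpha_I$ has a zero $z$ which is not a Weierstrass point, and we take $c_j\in q_j^{-1}(z)$ for $j\in I$. Here $h^0(C_I,|I|z)=1$. The image of $(c_1,\dots,c_n)$ in $X$ is a zero of the form, and it is isolated in its Albanese fibre.
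\end{proof}

\section{Examples}\label{sec:examples}

We use abelian covers of products of elliptic curves, in the manner of \cite{EL97,CLZ13,DJL17,Zhao}. Let $T$ be a finite abelian group generated by subgroups $T_1,\dots,T_m$. Let $g_i\in T_i$ be nontrivial elements such that each $T_i/\langle g_i\rangle$ is generated by two elements, and let $b_i$ be a positive multiple of the order of $g_i$. By Riemann's existence theorem, there is a connected $T_i$-cover $C_i\to E_i$ of an elliptic curve with $b_i$ branch points, all with local monodromy $g_i$. Put
$$X=(C_1\times\dots\times C_m)/Q,\qquad Q=\Ker(T_1\times\dots\times T_m\to T).$$
This is a $T$-cover of $\prod E_i$ with quotient singularities. By the K\"unneth formula,
$$H^*(X,\CC)=\bigoplus_{\psi}\bigotimes_iH^*(C_i,\CC)^{\psi|_{T_i}},$$
where $\psi$ runs over the characters of $T$. We record three facts.
\begin{enumerate}[(E1)]
\item If $\psi(g_i)=1$ and $\psi|_{T_i}\neq1$ for some $i$, then $\psi$ does not occur in $H^*(X,\CC)$. Indeed, $T_i$ acts by translations on the elliptic curve $C_i/\langle g_i\rangle$.
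\item By the Chevalley--Weil formula, $\psi$ contributes to $\chi(\omega_X)$ a fixed positive multiple of $b_1\cdots b_m$ if all $\psi(g_i)\neq1$. Otherwise it contributes zero.
\item The stabilizer in $\prod T_i$ of a point of $\prod C_i$ is $\prod_{i\in I}\langle g_i\rangle$, where $I$ indexes the coordinates which are ramification points. It acts diagonally on the tangent space, with $g_i$ rotating the $i$-th coordinate by $2\pi/\mathrm{ord}(g_i)$.
\end{enumerate}

\begin{example}[All abelian groups with $\nu(|G|)\leq n$]\label{ex:abelian}
First let $G$ be abelian of order $p^\alpha$ with $\alpha\geq1$. Choose $s_1,\dots,s_\alpha\in G$ such that $\langle s_1,\dots,s_j\rangle$ has order $p^j$, and put $s_{\alpha+1}=1$. Let $T=G\times\langle t\rangle$, where $t$ has order $p$. We use $m=\alpha(p-1)+1$ curves, with the data
\begin{align*}
g_0&=t,& T_0&=\langle t,s_1\rangle,\\
g_{j,c}&=s_j^ct,& T_{j,c}&=\langle g_{j,c},t,s_{j+1}\rangle\qquad(1\leq j\leq\alpha,\ 1\leq c\leq p-1).
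\end{align*}
Let $\psi$ be nontrivial on $G$, and let $j$ be minimal with $\psi(s_j)\neq1$. Then $\psi(s_j)$ has order $p$. If $\psi(t)\neq1$, then $\psi(g_{j,c})=1$ for some $c$, and (E1) applies to the index $(j,c)$. If $\psi(t)=1$, then (E1) applies to the index $(j-1,1)$, or to the index $0$ when $j=1$. Hence $G\subseteq\AutQ(X)$.

By (E2), applied to a nontrivial character of $T/G$, the number $\chi(\omega_X)$ is positive and grows with the $b_i$. If $G$ is elementary abelian, then all $g_i$ have order $p$, and $\prod g_i^{e_i}=1$ implies $\sum e_i\equiv0\pmod p$. By (E3), the stabilizers in $Q$ then act with determinant $1$. So $X$ has Gorenstein quotient singularities, which are canonical, and $K_X$ is ample. If moreover $p=2$, then the $g_i$ are independent, so $Q$ acts freely. For arbitrary $G$, the same determinant argument applies to the $\langle t\rangle$-cover $X/G$. Thus $X/G$ is of general type, and so is $X$.

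Now let $G$ be any abelian group with $\nu(|G|)\leq n$. Let $X$ be the product of the above varieties for the nontrivial Sylow subgroups of $G$, and of $n-\nu(|G|)$ curves of genus at least $2$. Then $G\subseteq\AutQ(X)$, the number $\chi(\omega_X)$ is positive and can be made arbitrarily large, and the Albanese map is finite and Galois over its image. The curve factors contribute nothing to $s$, so Theorem \ref{thm:order} gives
$$\nu(|\AutQ(X)|)\leq s\leq\nu(|G|).$$
Since $\nu$ increases strictly on passing to a proper multiple, $\AutQ(X)=G$. If the Sylow subgroups of $G$ are elementary abelian, then $X$ is minimal with Gorenstein quotient singularities. If $G\cong(\ZZ_2)^k$, then $X$ is isogenous to a product. This completes the proofs of Theorems \ref{thm:B} and \ref{thm:D}.
\end{example}

\begin{example}[Smooth threefolds with $\ZZ_3$ and $\ZZ_4$]\label{ex:threefolds}
Apply Example \ref{ex:abelian} with $n=3$ to a cyclic group $G=\langle\sigma\rangle$ of order $3$ or $4$. The three local monodromies are
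$$(t,\ \sigma t,\ \sigma^2t)\ \text{ in }\ZZ_3\times\ZZ_3,\qquad\text{or}\qquad(t,\ \sigma^2t,\ \sigma t)\ \text{ in }\ZZ_4\times\ZZ_2.$$
Apart from their orders, the relations among them are generated by $t\cdot\sigma t\cdot\sigma^2t=1$ in the first case, and by $t\cdot\sigma^2t\cdot(\sigma t)^2=1$ in the second. By (E3), $X$ is singular exactly over the triple points of the branch divisor in $E_1\times E_2\times E_3$. The singularities have type $\frac13(1,1,1)$ and $\frac12(1,1,1)$ respectively. The three monodromies generate $T$, so $T$ fixes each singular point.

Blowing up these points gives a smooth threefold $\tilde X$ whose exceptional divisors are planes, each preserved by $G$. The space $H^*(\tilde X,\QQ)$ is spanned by the pullback of $H^*(X,\QQ)$ and the classes of these planes and of lines in them. Hence $G\subseteq\AutQ(\tilde X)$, and equality holds by Theorem \ref{thm:order}.

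The groups $\{1\}$, $\ZZ_2$ and $\ZZ_2\times\ZZ_2$ occur on smooth threefolds by Example \ref{ex:abelian}, as was known from \cite{Zhao}. No group of order greater than $4$ occurs, by Theorem \ref{thm:order} if $\chi(\omega_X)>0$ and by Theorem \ref{thm:known}(2) if $\chi(\omega_X)=0$. This proves Corollary \ref{cor:threefolds}.
\end{example}

\begin{example}[A nonabelian group]\label{ex:heisenberg}
Let $G$ be the Heisenberg group of order $27$, let $K$ be its centre, and let $E$ be an elliptic curve. Choose a connected $G$-cover of $E$ branched only at $0$. Its inertia group is $K$. Choose also a connected \'etale $K$-cover of $E$.

Let $X_0\to E^3$ be the threefold of Ein and Lazarsfeld \cite[Example 1.13]{EL97}, which is of general type. In our notation $T=(\ZZ_2)^2$, the $g_i$ are its three involutions, and $T_i=\langle g_i\rangle$. We take the branch points general. Pull back the two covers of $E$ along $X_0\to E^3\to E$, where the last map is the sum, and normalize. We get a $G$-cover $X_1$ and a $K$-cover $X_2$ of $X_0$, which are connected because $|G|$ is odd. Their branch divisors in $E^3$ have normal crossings, so they have quotient singularities.

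The varieties $X_2$ and $X_1/K$ are abelian covers of $E^3$ of the kind above. Their groups are $K\times(\ZZ_2)^2$ and $G/K\times(\ZZ_2)^2$, and each $T_i$ contains the first factor. Every character is trivial on some $g_i$. By (E1), $K$ acts trivially on $H^*(X_2,\CC)$, and $G/K$ acts trivially on $H^*(X_1/K,\CC)$.

Put $X=(X_1\times X_2)/K$, for the diagonal action. This is a sixfold with quotient singularities, finite over $X_0\times X_0$, and so of general type and of maximal Albanese dimension. We have $H^*(X,\CC)=H^*(X_1/K,\CC)\otimes H^*(X_2,\CC)$. Therefore $\AutQ(X)$ contains the nonabelian group $G$.
\end{example}

\begin{question}
Is $\AutQ(X)$ abelian for every $X$ as in Theorem \ref{thm:A} with $\chi(\omega_X)>0$? By Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}, the first undecided case is that of the two nonabelian groups of order $8$ in dimension $5$.
\end{question}

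\end{document}
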